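\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cloc}{C^{(s)}_{\mathrm{loc}}}
\newcommand{\Cc}{C^{(s)}_{c}}

\title{A renewal approach to the well-posedness and long-term asymptotics of the growth-fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The growth-fragmentation equation records the mean size distribution of a population of cells which grow steadily and divide at random. Villemonais and Watson proved, for measurable coefficients and under Lyapunov conditions, that it has a unique solution, and that this solution approaches an asymptotic profile exponentially fast. We give short proofs of both results. Uniqueness comes from a first-order differential equation for the Laplace transform of a solution, together with a balance of mass. Convergence comes from the renewal theorem, applied at the returns to a single size. We use no martingale problem, no Doeblin condition and no theory of quasi-stationary distributions. We also show by an example that one boundary case must be removed from the convergence theorem.
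\end{abstract}

\tableofcontents

\section{Introduction}

Consider a population of cells, each of which grows deterministically until, at a random time, it is replaced by smaller ones. Two questions arise about the mean behaviour of such a population. The first is whether the rates of growth and division determine it. The second is whether, after exponential rescaling, it forgets the initial state. Villemonais and Watson \cite{VW} answered both with almost no regularity imposed on the rates. Our purpose is to give simpler proofs of their answers.

The mean behaviour is described by a semigroup $T$ which solves the \emph{growth-fragmentation equation}
\[
 \partial_t T_tf=T_t\cA f,\qquad
 \cA f(x)=\frac{\partial f}{\partial s}(x)+\int_{(0,x)}f(y)\,k(x,\dd y)-K(x)f(x).
\]
A cell of size $x$ disappears at rate $K(x)$ and produces cells with size in $\dd y$ at rate $k(x,\dd y)$. Growth from $x$ to $y$ takes time $s(y)-s(x)$, and
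\[
 \frac{\partial f}{\partial s}(x)=\lim_{y\downarrow x}\frac{f(y)-f(x)}{s(y)-s(x)}.
\]
The standing assumptions on $s$, $k$ and $K$ are listed in section~\ref{s:exist}. Let $\Cloc$ be the space of continuous $f\colon(0,\infty)\to\RR$ for which $\partial f/\partial s$ exists everywhere and is locally bounded, and let $\Cc$ consist of its compactly supported elements. We call a set \emph{negligible} if its image under $s$ is Lebesgue-null.

The first result needs only one hypothesis.

\begin{assumption}\label{a:h}
There is a positive $h\in\Cloc$ such that $\cA h/h$ is locally bounded and bounded above, and
\[
 \sup_{x\in(0,M)}\int_{(0,x)}\frac{h(y)}{h(x)}\,k(x,\dd y)<\infty\qquad\text{for every }M>0.
\]
\end{assumption}

Write $B$ for the space of Borel functions $f$ with $f/h$ bounded, and $\cD(\cA)=\Cc\cup\{h\}$. The following is the main theorem of \cite{VW}, with a stronger uniqueness statement.

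\begin{theorem}\label{t:exist}
Under Assumption~\ref{a:h}, there is exactly one semigroup $(T_t)_{t\ge0}$ on $B$ such that, for all $f\in\cD(\cA)$, $x>0$ and $t\ge0$,
\begin{equation}\label{e:gf}
 \int_0^tT_v|\cA f|(x)\,\dd v<\infty\quad\text{and}\quad
 T_tf(x)=f(x)+\int_0^tT_v\cA f(x)\,\dd v.
\end{equation}
In fact, for each fixed $x$, no family of positive measures other than $(T_t(x,\cdot))_{t\ge0}$ satisfies \eqref{e:gf}.
\end{theorem}

The proof rests on a simple observation. Measure size in the coordinate $s$ and take a Laplace transform in time. Then \eqref{e:gf} becomes a first-order linear differential equation, and integrating it shows that every positive solution dominates the one built jump by jump. The equation for $f=h$ says that the two have the same weighted mass, so they are equal.

For the long-term behaviour we use the two further hypotheses of \cite{VW}. One allows cells to cross every size downwards, and the other rules out periodicity.

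\begin{assumption}\label{a:irr}
For no $x>0$ is the set $\{y>x: k(y,(0,x))>0\}$ negligible.
\end{assumption}

\begin{assumption}\label{a:aper}
At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There are $\alpha>0$, a non-empty, relatively compact open interval $I\subset(0,\infty)$, a probability measure $\pi$ on $[0,1]$ and a measurable map $\Theta\colon[0,1]\times(0,\infty)\to(0,\infty)$ such that
\[
 k(x,\cdot)\ge\alpha\int_{[0,1]}\delta_{\Theta(\theta,x)}\,\pi(\dd\theta),\qquad x\in I.
\]
For every $\theta$, the function $s\circ\Theta(\theta,\cdot)$ is continuously differentiable with respect to $s$ on $I$, and its derivative there never equals $1$.
\item There is a non-zero positive kernel $\beta\le k$ such that, for all $x>0$ and Borel $A$,
\[
 \beta(x,A)>0\quad\Longrightarrow\quad\liminf_{y\to x,\ y<x}\beta(y,A)>0.
\]
\end{enumerate}
\end{assumption}

\begin{theorem}\label{t:conv}
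Suppose that Assumptions~\ref{a:h}--\ref{a:aper} hold. Let $\psi,\xi\in\Cloc$ be positive, with $\xi/h$ bounded and $\xi/\psi\to0$ at $0$ and at $\infty$. Suppose that, for some $\lambda_1\ge\lambda_2$, some $C>0$ and some compact interval $L\subset(0,\infty)$,
\[
 \cA\psi\le-\lambda_1\psi+C\one_L\qquad\text{and}\qquad\cA\xi\ge-\lambda_2\xi.
\]
Suppose also that $\lambda_1>\lambda_2$, or that
\begin{equation}\label{e:strict}
 \{\cA\xi>-\lambda_2\xi\}\text{ is not negligible.}
\end{equation}
Then there are $\lambda_0\le\lambda_2$, a positive measure $m$, a positive function $\varphi$ with $\varphi/\psi$ bounded, and $c,\gamma>0$ such that, for all $t\ge0$, $x>0$ and Borel $f$ with $|f|\le\psi$,
\begin{gather}
 m(\psi)=m(\varphi)=1,\qquad mT_t=e^{-\lambda_0t}m,\qquad T_t\varphi=e^{-\lambda_0t}\varphi,\label{e:eigen}\\
 \bigl|e^{\lambda_0t}T_tf(x)-\varphi(x)m(f)\bigr|\le ce^{-\gamma t}\psi(x).\label{e:conv}
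\end{gather}
Up to scalar multiples, $m$ is the only positive measure integrating $\psi$, and $\varphi$ the only function with $\varphi/\psi$ bounded, which satisfies its eigenvalue equation in \eqref{e:eigen}. If \eqref{e:strict} holds, then $\lambda_0<\lambda_2$.
\end{theorem}

Section~\ref{s:long} also covers the more general \cite[Theorem~3]{VW}, in which the function $\xi$ is replaced by a comparison of $\lambda_1$ with the growth coefficient of $T$.

\paragraph*{Comparison with the literature}
We take from \cite{VW} the transformation by $h$ and the resulting killed Markov process, but none of the results of that paper. Uniqueness is proved there by realising an arbitrary solution as a process indexed by rational times, regularising its paths, excluding explosion at both ends, and showing that a martingale problem is well posed. Section~\ref{s:unique} replaces all of these steps. Its principle, that a minimal solution which loses no mass is the only one, goes back to Feller \cite{Feller} and Kato \cite{Kato}. For the forward equation of a pure jump process, see Feinberg, Mandava and Shiryaev \cite{FMS}; for densities of piecewise-deterministic processes, see Tyran-Kami\'nska \cite{TK}. What has to be shown here is minimality among measure-valued solutions, tested only against compactly supported functions.

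The convergence theorem is proved in \cite{VW} by establishing a Doeblin condition and applying a general theorem of Champagnat and Villemonais \cite{CV}. A second auxiliary process is used to bound $\lambda_0$. Other routes to exponential convergence use Harris-type theorems \cite{BCGM,CGY} or quasi-compactness \cite{V25}.

Our proof is closest to the work of Bertoin and Watson \cite{BW}, Bertoin \cite{Ber} and Cavalli \cite{Cav}. The idea of expressing the eigenelements through the Laplace transform of a return time is from \cite{BW}, and the hitting estimates in Proposition~\ref{p:irr} follow \cite[section~2]{Ber}. These papers assume bounded fragmentation rates and continuity of the coefficients. The key point in this approach is that the transform stays finite a little beyond the critical value, which Bertoin obtains from the Krein--Rutman theorem on compact intervals. We obtain it directly from the Lyapunov inequality, using the argument, due to Datko \cite{Datko}, that an integrable semigroup decays exponentially. The renewal theorem we need is that of Stone \cite{Stone65,Stone66}, and we include its proof. Apart from textbook analysis and probability, we quote only two basic properties of piecewise-deterministic processes, stated in section~\ref{s:process}.

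\paragraph*{Discussion of the statement}
Theorem~\ref{t:conv} differs from \cite[Theorem~2]{VW} in three ways. (We refer throughout to the arXiv version.)

First, the eigenvalue is printed there as $e^{\lambda_0t}$, and $\varphi$ is normalised by $\|\varphi/\psi\|_\infty=1$. The estimate \eqref{e:conv} forces the sign and normalisation in \eqref{e:eigen}.

Second, that statement allows $\lambda_1=\lambda_2$ without \eqref{e:strict}, and it asserts $\lambda_0<\lambda_2$ whenever $\cA\xi/\xi$ is not constant. Section~\ref{s:example} shows that the conclusion can fail in the former case, and that `constant' must be understood up to a negligible set. If $\cA\xi/\xi$ is non-constant in this sense, then \eqref{e:strict} holds.

Third, we omit two hypotheses that our proof does not need: the boundedness of $h/\psi$, and the analogue for $\xi$ of the integral bound in Assumption~\ref{a:h}.

\paragraph*{Outline of the paper}
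Section~\ref{s:exist} contains the whole proof of Theorem~\ref{t:exist}. Section~\ref{s:long} gives a convergence criterion in terms of a return time and deduces Theorem~\ref{t:conv} from it. The renewal theorem is in Appendix~\ref{s:app}.

\section{Existence and uniqueness for the growth-fragmentation equation}\label{s:exist}

The standing assumptions are those of \cite{VW}. The function $s\colon(0,\infty)\to\RR$ is continuous and strictly increasing, with $s(1)=0$ and $s(\infty)=\infty$. The function $K\colon(0,\infty)\to\RR$ is Borel and locally bounded. The positive kernel $k$ on $(0,\infty)$ satisfies $k(x,[x,\infty))=0$. A \emph{semigroup on $B$} is a family of positive kernels with $T_0(x,\cdot)=\delta_x$, $T_{t+v}=T_tT_v$ and $T_tB\subset B$. No continuity is required.

From now on we measure size by $s(x)$ in place of $x$, and keep the same names for all objects. The state space becomes the interval $E=(s(0+),\infty)$, negligible means Lebesgue-null, and $\partial f/\partial s$ becomes the right derivative $f'$. A continuous function with a locally bounded right derivative is locally Lipschitz, so every $f\in\Cloc$ is a primitive of $f'$.

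Fix any $b\ge\sup\cA h/h$ and set
\[
 k_h(x,\dd y)=\frac{h(y)}{h(x)}k(x,\dd y),\qquad q=b-\frac{\cA h}{h},\qquad r=k_h\one+q,
\]
where $\one=\one_E$. By Assumption~\ref{a:h}, $q$ and $r$ are non-negative and locally bounded, and $k_h\one$ is bounded on $E\cap(-\infty,M]$ for every $M$. Define
\[
 \cL f=\frac{\cA(hf)}{h}-bf=f'+k_hf-rf,
\]
so that $\cL\one=-q$. For $x\in E$, consider the following equation for a family $(\mu_t)_{t\ge0}$ of positive measures on $E$:
\begin{equation}\label{e:fwd}
 \int_0^t\mu_v(|\cL f|)\,\dd v<\infty,\qquad
 \mu_t(f)=f(x)+\int_0^t\mu_v(\cL f)\,\dd v,\qquad f\in\Cc\cup\{\one\}.
\end{equation}
For a solution, $t\mapsto\mu_t(f)$ is finite and continuous for these $f$. By a monotone class argument it is measurable for every Borel $f\ge0$. The same remark applies to \eqref{e:gf}.

Theorem~\ref{t:exist} reduces to two statements, both under Assumption~\ref{a:h}.

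\begin{proposition}\label{p:exist}
There is a sub-Markov semigroup $Q$ on $E$ such that $\mu_t=Q_t(x,\cdot)$ solves \eqref{e:fwd} for every $x\in E$.
\end{proposition}

\begin{proposition}\label{p:unique}
For each $x\in E$, equation \eqref{e:fwd} has no other solution.
\end{proposition}

\subsection{A killed Markov process}\label{s:process}

Add a cemetery state $\partial$ to $E$. Every function on $E$ is extended by $0$ at $\partial$. Let $X$ move to the right at unit speed, jump from $y$ into $\dd z$ at rate $k_h(y,\dd z)$, and jump to $\partial$ at rate $q(y)$. Explicitly, the first jump time satisfies
\[
 \PP_x(\tau_1>t)=\exp\Bigl(-\int_x^{x+t}r(y)\,\dd y\Bigr).
\]
A jump from $y$ has law $(k_h(y,\cdot)+q(y)\delta_\partial)/r(y)$, and the construction restarts from the landing point, unless this is $\partial$. Write $\tau_0=0,\tau_1,\tau_2,\dots$ for the jump times, and $N_t$ for the number of jumps up to time $t$.

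Up to time $t$, the process started at $x$ does not exceed $x+t$. In that region $k_h\one$ is bounded, by $M$ say. Write the probability of at least $n$ jumps within $E$ by time $t$ as an integral over the first $n$ jump times and landing points. Bounding each exponential factor by $1$ shows that it is at most $(Mt)^n/n!$. There is at most one jump to $\partial$, so $\EE_xN_t\le e^{Mt}$.

Thus $X$ is a non-explosive piecewise-deterministic process with a constant vector field and locally bounded jump rate. We use two standard facts about such processes \cite[Theorem~25.5 and section~26]{Davis}. They are strong Markov, and their jumps are compensated by their rates: for a stopping time $\sigma$ and Borel $g\ge0$,
\begin{equation}\label{e:comp}
 \EE_x\sum_{n\ge1:\,\tau_n\le\sigma}g(\tau_n,X_{\tau_n-},X_{\tau_n})
 =\EE_x\int_0^\sigma\Bigl(\int_E g(t,X_t,z)\,k_h(X_t,\dd z)+q(X_t)g(t,X_t,\partial)\Bigr)\dd t.
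\end{equation}
The integrand on the right is zero when $X_t=\partial$.

\begin{lemma}[Dynkin's formula]\label{l:dynkin}
Let $f\in\Cloc$ and $\lambda\in\RR$, and let $\sigma$ be a bounded stopping time with $\EE_x\int_0^\sigma(|f|+|f'|+r|f|+k_h|f|)(X_t)\,\dd t<\infty$. Then
\[
 \EE_x\bigl[e^{\lambda\sigma}f(X_\sigma)\bigr]=f(x)+\EE_x\int_0^\sigma e^{\lambda t}(\cL f+\lambda f)(X_t)\,\dd t.
\]
\end{lemma}

\begin{proof}
Along each path,
\[
 e^{\lambda\sigma}f(X_\sigma)=f(x)+\int_0^\sigma e^{\lambda t}(f'+\lambda f)(X_t)\,\dd t
 +\sum_{n\ge1:\,\tau_n\le\sigma}e^{\lambda\tau_n}\bigl(f(X_{\tau_n})-f(X_{\tau_n-})\bigr).
\]
By \eqref{e:comp}, the sum is integrable and has mean $\EE_x\int_0^\sigma e^{\lambda t}(k_hf-rf)(X_t)\,\dd t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exist}]
Set $Q_tf(x)=\EE_xf(X_t)$, which is a semigroup by the Markov property. Taking $g=1$ in \eqref{e:comp} gives $\EE_x\int_0^tr(X_v)\,\dd v=\EE_xN_t<\infty$. For $f\in\Cc\cup\{\one\}$, the function $|f|+|f'|+r|f|+k_h|f|$ is bounded by a multiple of $1+r$, and it dominates $|\cL f|$. Lemma~\ref{l:dynkin} with $\sigma=t$ and $\lambda=0$ gives \eqref{e:fwd}.
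\end{proof}

\subsection{Uniqueness for the equation driven by $\cL$}\label{s:unique}

\begin{proof}[Proof of Proposition~\ref{p:unique}]
Let $(\mu_t)$ solve \eqref{e:fwd}. Fix $\lambda>0$ and put $\rho=\int_0^\infty e^{-\lambda t}\mu_t\,\dd t$.

\medskip\noindent\textbf{(1) The equations for $\rho$.}
With $f=\one$, equation \eqref{e:fwd} reads $\mu_t(\one)+\int_0^t\mu_v(q)\,\dd v=1$. In particular $\mu_t(\one)\le1$. Integrating against $\lambda e^{-\lambda t}\,\dd t$ gives
\begin{equation}\label{e:mass}
 \rho(\lambda+q)=1.
\end{equation}
Now let $f\ge0$ be smooth with compact support in $E$. Since $f'-rf$ is bounded and $k_hf\ge0$, we may integrate \eqref{e:fwd} in the same way, and obtain
\[
 \rho\bigl((\lambda+r)f-f'\bigr)=f(x)+\rho(k_hf).
\]
The left side is finite, so the positive measure $\nu=\delta_x+\rho k_h$ is locally finite. In the sense of distributions on $E$,
\begin{equation}\label{e:ode}
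 \rho'+(\lambda+r)\rho=\nu.
\end{equation}

\noindent\textbf{(2) A lower bound.}
By \eqref{e:ode}, $\rho'$ is a Radon measure. Hence $\rho$ has a right-continuous density $g\ge0$ which is locally of bounded variation. Let $R$ be a primitive of $\lambda+r$. It is locally Lipschitz, so the product rule turns \eqref{e:ode} into $(e^Rg)'=e^R\nu$. For $c<y$ in $E$, therefore,
\[
 e^{R(y)}g(y)=e^{R(c)}g(c)+\int_{(c,y]}e^{R(z)}\,\nu(\dd z)\ge\int_{(c,y]}e^{R(z)}\,\nu(\dd z).
\]
Let $c\downarrow\inf E$. In terms of the kernel $G(z,\dd y)=\one_{\{y\ge z\}}e^{R(z)-R(y)}\,\dd y$, we get
\[
 \rho\ge\nu G=\delta_xG+\rho\,k_hG,
 \qquad\text{and by iteration}\qquad
 \rho\ge\sum_{n\ge0}\delta_xG(k_hG)^n.
\]

\noindent\textbf{(3) Equality.}
By the construction of $X$,
\[
 Gf(z)=\EE_z\int_0^{\tau_1}e^{-\lambda t}f(X_t)\,\dd t,\qquad
 Gk_hf(z)=\EE_z\bigl[e^{-\lambda\tau_1}f(X_{\tau_1});\tau_1<\infty\bigr].
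\]
The $n$th term of the series is thus the discounted occupation measure of $X$ on $[\tau_n,\tau_{n+1})$, and the sum is $\rho^Q=\int_0^\infty e^{-\lambda t}Q_t(x,\cdot)\,\dd t$. By Proposition~\ref{p:exist}, $\rho^Q$ also satisfies \eqref{e:mass}. The positive measure $\rho-\rho^Q$ therefore gives integral zero to the strictly positive function $\lambda+q$, so $\rho=\rho^Q$.

This holds for all $\lambda>0$. For $f\in\Cc$, the bounded continuous functions $t\mapsto\mu_t(f)$ and $t\mapsto Q_tf(x)$ have the same Laplace transform, so they coincide. Hence $\mu_t=Q_t(x,\cdot)$ for every $t$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:exist}}

Multiplication by $h$ is a bijection from $\Cc\cup\{\one\}$ onto $\cD(\cA)$. Fix $x$, and relate two families of positive measures by
\[
 \mu_t(f)=e^{-bt}\,\frac{T_t(hf)(x)}{h(x)}.
\]
Then \eqref{e:gf} at $x$ is equivalent to \eqref{e:fwd}. Indeed, under either one, $t\mapsto T_th(x)$ is locally bounded. Since $\cA(hf)-h\cL f=bhf$ with $f$ bounded, the two integrability conditions agree. The two identities are then equivalent by the product rule for absolutely continuous functions of $t$.

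By Propositions~\ref{p:exist} and~\ref{p:unique}, the only solution of \eqref{e:gf} is
\begin{equation}\label{e:TQ}
 T_tf=e^{bt}h\,Q_t(f/h).
\end{equation}
This is a semigroup, and it preserves $B$ because $Q_t\one\le\one$.\qed

\section{Long time asymptotics of the solution}\label{s:long}

In this section Assumptions~\ref{a:h}--\ref{a:aper} are in force, together with the following one.

\begin{assumption}\label{a:lyap}
There are a positive $\psi\in\Cloc$, constants $\lambda_1\in\RR$ and $C>0$, and a compact interval $L\subset E$ such that $\cA\psi\le-\lambda_1\psi+C\one_L$.
\end{assumption}

Replacing $K$ by $K+b$ multiplies $T_t$ by $e^{-bt}$ and adds $b$ to $\lambda_0$, $\lambda_1$ and $\lambda_2$. Since $b$ may be taken as large as we wish, we can and do assume that
\[
 b=0,\qquad\lambda_1>0,\qquad\text{and }\lambda_2>0\text{ where it appears.}
\]
Put $V=\psi/h$. Then $\cL V\le-\lambda_1V+C\one_L$. Here and below, $C$ is a constant which may change from line to line but does not depend on $x$, $t$ or $f$.

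Let $H_y=\inf\{t>0:X_t=y\}$. On a bounded time interval, a path of $X$ consists of finitely many segments of slope one, possibly followed by a stay at $\partial$. So the visits to a given point do not accumulate. We say that $X$ \emph{climbs} from $x$ to $y>x$ if it gets there without jumping. This has probability $\exp(-\int_x^yr)>0$.

The first two propositions are the only places where Assumptions~\ref{a:irr} and~\ref{a:aper} are used.

\begin{proposition}\label{p:irr}
For all $a\in E$ and all compact $J\subset E$, there are $p,t_0>0$ such that
\[
 \PP_y(H_a\le t_0)\ge p\quad(y\in J),\qquad\PP_a(H_y<H_a)\ge p\quad(y\in J\setminus\{a\}).
\]
\end{proposition}

\begin{proposition}\label{p:spread}
There is $a\in E$ such that the measure $\PP_a(H_a\in\cdot)$ on $(0,\infty)$ is not singular with respect to Lebesgue measure.
\end{proposition}

Fix such a point $a$, enlarge $L$ so that it contains $a$, and write $H=H_a$. For $\lambda\ge0$ define
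\[
 u_\lambda(x)=\EE_x\bigl[e^{\lambda H};H<\infty\bigr],\qquad
 S^\lambda_tf(x)=e^{\lambda t}\,\EE_x\bigl[f(X_t);t<H\bigr].
\]
By the Markov property, $S^\lambda$ is a semigroup. By Proposition~\ref{p:irr}, $u_\lambda$ is positive, and $\lambda\mapsto u_\lambda(a)$ is strictly increasing as long as it is finite. The next result is the central estimate.

\begin{proposition}\label{p:killed}
Let $0\le\lambda\le\lambda_1$ be such that $u_\lambda(a)<\infty$.
\begin{enumerate}[label=(\roman*)]
\item We have $u_\lambda\le CV$ and $S^\lambda_tV\le CV$ for all $t\ge0$.
\item For compact $J\subset E$, we have $\int_0^\infty S^\lambda_t\one_J\,\dd t\le C_Ju_\lambda$, and $S^\lambda_t\one_J\to0$ pointwise as $t\to\infty$.
\item If $\lambda<\lambda_1$, there is $\varepsilon>0$ such that, for all $t\ge0$ and $x\in E$,
\[
 S^\lambda_tV(x)+\EE_x\bigl[e^{\lambda H};t<H<\infty\bigr]\le Ce^{-\varepsilon t}V(x).
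\]
\end{enumerate}
\end{proposition}

Together with the renewal theorem, it gives the general convergence result.

\begin{theorem}\label{t:general}
Suppose that $u_{\lambda_1}(a)\in(1,\infty]$. Then $u_{\lambda_0}(a)=1$ for a unique $\lambda_0\in[0,\lambda_1)$. With this $\lambda_0$, there are $m$ and $\varphi$ for which \eqref{e:eigen}, \eqref{e:conv} and the uniqueness statements of Theorem~\ref{t:conv} hold. Moreover, $\varphi$ is positive, $\varphi/\psi$ is bounded, and $m$ charges every non-empty open interval.
\end{theorem}

It remains to check the hypothesis. Following \cite{VW}, choose $x\in E$ and a non-empty, relatively compact open interval $J\subset E$, and define the \emph{growth coefficient}
\[
 \lambda_*=\inf\bigl\{\lambda\in\RR:\ e^{\lambda t}T_t\one_J(x)\to\infty\text{ as }t\to\infty\bigr\}.
\]

\begin{proposition}\label{p:check}
\leavevmode
\begin{enumerate}[label=(\alph*)]
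\item If $\lambda_*<\lambda_1$, then $u_{\lambda_1}(a)>1$.
\item Let $\xi\in\Cloc$ be positive, with $\xi/h$ bounded and $\xi/\psi\to0$ at both ends of $E$. If $\cA\xi\ge-\lambda_2\xi$ for some $\lambda_2\in(0,\lambda_1]$, then $u_{\lambda_2}(a)\ge1$. The inequality is strict under \eqref{e:strict}.
\end{enumerate}
\end{proposition}

Under the hypotheses of Theorem~\ref{t:conv}, part (b) and strict monotonicity give $u_{\lambda_1}(a)>1$, so Theorem~\ref{t:general} applies. As $u_{\lambda_0}(a)=1\le u_{\lambda_2}(a)$, we have $\lambda_0\le\lambda_2$, strictly under \eqref{e:strict}. This proves Theorem~\ref{t:conv}.

In the same way, part (a) shows that Theorem~\ref{t:general} applies when $\lambda_*<\lambda_1$. Then $\lambda_0=\lambda_*$, by \eqref{e:conv} and $\varphi(x)m(J)>0$. This is \cite[Theorem~3]{VW}, with the sign and normalisation of \eqref{e:eigen}.

\subsection{An example in the boundary case}\label{s:example}

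This subsection is not used in the proofs, and does not assume the normalisation $\lambda_1,\lambda_2>0$. Take $s=\ln$, so that $E=\RR$, and in the new coordinate let
\[
 \cA f(x)=f'(x)+\frac12\int_{x-2}^xf(y)\,\dd y-f(x),\qquad h=\xi=\one,\qquad\psi(x)=1+|x|.
\]
Assumptions~\ref{a:h}, \ref{a:irr} and~\ref{a:aper}(b) hold, the last with $\beta=k$. We have $\cA\xi=0$, while $\cA\psi$ is bounded and vanishes outside $[0,2]$. So all the hypotheses of \cite[Theorem~2]{VW} hold with $\lambda_1=\lambda_2=0$.

Here $T$ is the semigroup of a centred L\'evy process with finite, non-zero variance. If \eqref{e:conv} held with $\varphi>0$ and $m(\psi)=1$, then $T_t\one=\one$ would force $\lambda_0=0$. The central limit theorem gives $T_t\one_J(x)\to0$ for bounded $J$, so $m=0$, a contradiction.

Now change the single value $K(0)$ from $1$ to $0$. The process spends no time at $0$, so $T$ is unchanged. The hypotheses still hold, and $\cA\xi/\xi=\one_{\{0\}}$ is not constant. This is why negligible sets must be discounted in \eqref{e:strict}.

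\subsection{Proof of Proposition~\ref{p:irr}}

Fix $x\in E$ and let $A=\{y\in E:\PP_x(H_y<\infty)>0\}$. By climbing, $A$ contains every point above $x$, and every point above one of its elements. Suppose that $c=\inf A$ belongs to $E$. By Assumption~\ref{a:irr}, there are $c^-<c<c^+$ in $E$ such that
\[
 \{y>c^+:k(y,E\cap(-\infty,c^-))>0\}
\]
has positive measure. With positive probability, $X$ reaches $c^+$, next jumps to a point below $c^-$, and then climbs to $c^-$. So $c^-\in A$, which is absurd. Hence $A=E$: every point can be reached from every point.

Choose $c,d\in E$ with $J\cup\{a\}\subset(c,d)$. Any climb within $[c,d]$ has probability at least $p_0=\exp(-\int_c^dr)$. Choose $t_1$ with $\PP_d(H_a\le t_1)>0$. Climbing first to $d$ gives
\[
 \PP_y(H_a\le d-c+t_1)\ge p_0\,\PP_d(H_a\le t_1),\qquad y\in J.
\]
Next, $\PP_a(H_c<H_a)>0$. Otherwise, by the strong Markov property at the successive visits to $a$, the point $c$ could not be reached from $a$. Climbing to $y$ from $a$ if $y>a$, and from $c$ if $y<a$, gives $\PP_a(H_y<H_a)\ge p_0\,\PP_a(H_c<H_a)$ for $y\in J\setminus\{a\}$.\qed

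\subsection{Proof of Proposition~\ref{p:spread}}

If $X$ climbs from $a$ to $y$, jumps to $z<a$ and climbs back to $a$, then $H_a=y-z$. So, for Borel $A\subset(0,\infty)$,
\[
 \PP_a(H_a\in A)\ge\int_a^\infty\dd y\int_{\{z<a\}}\one_A(y-z)\,e^{-\int_z^yr}\,k_h(y,\dd z).
\]
Suppose that the measure on the left is singular for every rational $a\in E$. Then one Lebesgue-null Borel set $Z$ carries all of these measures. Any two points $z<y$ are separated by a rational, so
\begin{equation}\label{e:sing}
 k\bigl(y,E\setminus(y-Z)\bigr)=0\qquad\text{for almost every }y\in E.
\end{equation}
We show that each part of Assumption~\ref{a:aper} contradicts this.

Under (a), in the new coordinate, $y\mapsto y-\Theta(\theta,y)$ is continuously differentiable on $I$ with non-vanishing derivative. The preimage of $Z$ under this map is therefore null, for each $\theta$. By Tonelli's theorem, for almost every $y\in I$ we have $\Theta(\theta,y)\notin y-Z$ for $\pi$-almost every $\theta$. For such $y$, the left side of \eqref{e:sing} is at least $\alpha$.

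Under (b), choose $x$ with $\beta(x,E)>0$. The measure $\beta(x,\cdot)\le k(x,\cdot)$ is $\sigma$-finite, and Tonelli's theorem gives
\[
 \int_E\beta(x,y-Z)\,\dd y\le\int_E\operatorname{Leb}(z+Z)\,\beta(x,\dd z)=0.
\]
So we can choose $y_n<x$ tending to $x$, such that $\beta(x,y_n-Z)=0$ and \eqref{e:sing} holds at each $y_n$. The set $A=E\setminus\bigcup_n(y_n-Z)$ then has $\beta(x,A)>0$ and $\beta(y_n,A)=0$ for all $n$, contrary to (b).\qed

\subsection{Proof of Proposition~\ref{p:killed}}\label{s:killed}

We drop $\lambda$ from the notation $u_\lambda$ and $S^\lambda$.

\medskip\noindent\textbf{(1) The Lyapunov inequality.}
Let $\sigma_n$ be the entrance time of $X$ into $E\setminus J_n$, where the $J_n$ are relatively compact open intervals increasing to $E$. For each $t$, almost surely $\sigma_n>t$ for all large $n$. The function $k_hV=\cL V-V'+rV$ is locally bounded. So for a bounded stopping time $\sigma$, Lemma~\ref{l:dynkin} applies to $V$ at $\sigma\wedge\sigma_n$. By Fatou's lemma,
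\begin{equation}\label{e:lyap}
 \EE_x\bigl[e^{\lambda\sigma}V(X_\sigma)\bigr]+(\lambda_1-\lambda)\,\EE_x\int_0^\sigma e^{\lambda t}V(X_t)\,\dd t
 \le V(x)+C\,\EE_x\int_0^\sigma e^{\lambda t}\one_L(X_t)\,\dd t.
\end{equation}

\noindent\textbf{(2) The bound on $u$.}
The strong Markov property gives $u(a)\ge\PP_a(H_y<H)\,u(y)$. By Proposition~\ref{p:irr}, $u$ is bounded on $L$. For $x\notin L$, let $\sigma$ be the entrance time into $L$, so that $\sigma\le H$. Apply \eqref{e:lyap} at $\sigma\wedge t$, where the last term vanishes, and let $t\to\infty$. This gives $\EE_x[e^{\lambda\sigma};\sigma<\infty]\le V(x)/\min_LV$. Hence
\[
 u(x)\le\bigl(1\vee\sup\nolimits_Lu\bigr)\,\EE_x\bigl[e^{\lambda\sigma};\sigma<\infty\bigr]\le CV(x).
\]
Thus $u\le CV$ on all of $E$.

\medskip\noindent\textbf{(3) Time spent in compact sets.}
With $p,t_0$ from Proposition~\ref{p:irr}, the Markov property at time $t$ gives
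\[
 p\,S_t\one_J(x)\le\EE_x\bigl[e^{\lambda H};t<H\le t+t_0\bigr].
\]
The right side has integral at most $t_0u(x)$ over $t\ge0$, and it tends to $0$ because $u(x)<\infty$. This proves (ii). Now apply \eqref{e:lyap} at $t\wedge H$, and use (ii) with $J=L$:
\begin{equation}\label{e:datko}
 S_tV+(\lambda_1-\lambda)\int_0^tS_vV\,\dd v\le V+Cu\le CV.
\end{equation}
This completes (i).

\medskip\noindent\textbf{(4) Exponential decay.}
Let $\lambda<\lambda_1$. Using each of the two terms on the left of \eqref{e:datko} in turn,
\[
 t\,S_tV=\int_0^tS_vS_{t-v}V\,\dd v\le C\int_0^tS_vV\,\dd v\le CV.
\]
So $S_{t_1}V\le V/2$ for some $t_1>0$. Iterating and using (i) gives $S_tV\le Ce^{-\varepsilon t}V$, with $\varepsilon=(\ln2)/t_1$. Finally, $\EE_x[e^{\lambda H};t<H<\infty]=S_tu(x)\le CS_tV(x)$.\qed

\subsection{Proof of Theorem~\ref{t:general}}

We first record two formulas, valid for all $\lambda\ge0$ and Borel $f\ge0$. On $(0,\infty)$, let
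\[
 F_x(\dd t)=e^{\lambda t}\,\PP_x(H\in\dd t),\qquad z_x(t)=S^\lambda_tf(x),
\]
with $z_x(0)=f(x)$, and let $U=\sum_{n\ge0}F_a^{*n}$. The total mass of $F_x$ is $u_\lambda(x)$. Splitting according to the number of visits to $a$ during $(0,t]$, the strong Markov property gives
\begin{equation}\label{e:renewal}
 e^{\lambda t}Q_tf(x)=z_x(t)+(F_x*U*z_a)(t).
\end{equation}
Also, $X$ moves at unit speed between jumps, and before time $H$ it passes through every $y$ with $H_y<H$. Hence
\begin{equation}\label{e:occ}
 \int_0^\infty S^\lambda_tf(a)\,\dd t\ge\int_Ef(y)\,\PP_a(H_y<H)\,\dd y.
\end{equation}
By Proposition~\ref{p:irr}, the right side is positive unless $f=0$ almost everywhere.

\medskip\noindent\textbf{(1) The eigenvalue.}
Since $u_0(a)\le1<u_{\lambda_1}(a)$, we can set $\lambda_0=\sup\{\lambda\ge0:u_\lambda(a)\le1\}$. Monotone convergence gives $u_{\lambda_0}(a)\le1$, so $\lambda_0<\lambda_1$. By Proposition~\ref{p:killed}(iii) at $\lambda_0$, the function $\lambda\mapsto u_\lambda(a)$ is finite on $[0,\lambda_0+\varepsilon)$, and hence continuous there. Therefore $u_{\lambda_0}(a)=1$. The root is unique by strict monotonicity.

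\medskip\noindent\textbf{(2) Convergence.}
Take $\lambda=\lambda_0$ and $|f|\le V$. Proposition~\ref{p:killed}(iii) says that
\[
 |z_x(t)|+F_x((t,\infty))\le Ce^{-\varepsilon t}V(x).
\]
The measure $F_a$ has mass one, and it is not singular by Proposition~\ref{p:spread}. Lemma~\ref{l:stone} in the appendix provides $\kappa>0$ and $\gamma\in(0,\varepsilon)$ such that
\[
 |U*z_a(t)-\nu(f)|\le Ce^{-\gamma t},\qquad\text{where }\ \nu(f)=\kappa\int_0^\infty S^{\lambda_0}_tf(a)\,\dd t.
\]
Here $\nu$ is a positive measure with $0<\nu(V)<\infty$. Applying \eqref{e:renewal} to the positive and negative parts of $f$, we find
\begin{align*}
 \bigl|e^{\lambda_0t}Q_tf(x)-u_{\lambda_0}(x)\nu(f)\bigr|
 &\le|z_x(t)|+\nu(V)F_x((t,\infty))+C\int_{(0,t]}e^{-\gamma(t-v)}F_x(\dd v)\\
 &\le Ce^{-\gamma t}V(x).
\end{align*}
By \eqref{e:TQ}, this is \eqref{e:conv} with
\[
 \varphi=\nu(V)\,h\,u_{\lambda_0},\qquad m(f)=\frac{\nu(f/h)}{\nu(V)}.
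\]
We have $m(\psi)=1$ and $0<\varphi\le C\psi$. By \eqref{e:occ}, $m$ charges every non-empty open interval.

\medskip\noindent\textbf{(3) The eigenelements.}
By \eqref{e:conv}, each $T_v$ acts boundedly on the space of functions $f$ with $f/\psi$ bounded, normed by $\sup|f|/\psi$. For such $f$, let $t\to\infty$ in
\[
 e^{\lambda_0t}T_t(T_vf)=e^{\lambda_0t}T_{t+v}f=T_v(e^{\lambda_0t}T_tf).
\]
The result is $m(T_vf)\,\varphi=e^{-\lambda_0v}m(f)\,\varphi=m(f)\,T_v\varphi$, which gives both eigenvalue equations.

If $\tilde\varphi/\psi$ is bounded and $T_t\tilde\varphi=e^{-\lambda_0t}\tilde\varphi$ for all $t$, then \eqref{e:conv} gives $\tilde\varphi=m(\tilde\varphi)\varphi$. In particular $m(\varphi)=1$. If $\tilde m(\psi)<\infty$ and $\tilde mT_t=e^{-\lambda_0t}\tilde m$ for all $t$, then integrating \eqref{e:conv} against $\tilde m$ gives $\tilde m=\tilde m(\varphi)m$.\qed

\subsection{Proof of Proposition~\ref{p:check}}

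\textbf{(1) Proof of (a).}
Suppose that $u_{\lambda_1}(a)\le1$, and choose $\lambda$ with $\lambda_*\vee0<\lambda<\lambda_1$. Then $u_\lambda(a)<1$. Integrating \eqref{e:renewal} in $t$ and using Proposition~\ref{p:killed}(i) and (ii),
\[
 \int_0^\infty e^{\lambda t}Q_t\one_J(x)\,\dd t\le C_J\,u_\lambda(x)\sum_{n\ge0}u_\lambda(a)^n<\infty.
\]
Since $1/h$ is bounded on $J$, it follows from \eqref{e:TQ} that $e^{\lambda t}T_t\one_J(x)$ does not tend to infinity. This contradicts $\lambda>\lambda_*$.

\medskip\noindent\textbf{(2) Proof of (b).}
We may assume that $u_{\lambda_2}(a)<\infty$, and we write $S=S^{\lambda_2}$. The function $\eta=\xi/h$ is bounded, and $g=\cL\eta+\lambda_2\eta$ is non-negative. Apply Lemma~\ref{l:dynkin} to $\eta$ at $t\wedge H\wedge\sigma_n$, with $\sigma_n$ as in section~\ref{s:killed}. Letting $n\to\infty$, by bounded convergence on the left and monotone convergence on the right,
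\[
 \eta(a)\,\EE_a\bigl[e^{\lambda_2H};H\le t\bigr]+S_t\eta(a)=\eta(a)+\int_0^tS_vg(a)\,\dd v.
\]
For each $\delta>0$ there is a compact $J'\subset E$ with $\eta\le\delta V+\|\eta\|_\infty\one_{J'}$. By Proposition~\ref{p:killed}(i) and (ii), $\limsup_{t\to\infty}S_t\eta(a)\le\delta CV(a)$, with $C$ independent of $\delta$. So $S_t\eta(a)\to0$, and
\[
 \eta(a)\bigl(u_{\lambda_2}(a)-1\bigr)=\int_0^\infty S_vg(a)\,\dd v\ge0.
\]
Under \eqref{e:strict}, $g$ is not almost everywhere zero, and the integral is positive by \eqref{e:occ}.\qed

\appendix
\section{Appendix: the renewal theorem with exponential rate}\label{s:app}

The following result is classical, and so is the Fourier argument we give for it; see Stone \cite{Stone65,Stone66} and also \cite[Chapter~VII]{Asm}.

\begin{lemma}\label{l:stone}
Let $F$ be a probability measure on $(0,\infty)$ which is not singular, with $F((t,\infty))=O(e^{-\varepsilon t})$ for some $\varepsilon>0$. Let $U=\sum_{n\ge0}F^{*n}$. There are $\kappa,C>0$ and $\gamma\in(0,\varepsilon)$ such that, for every Borel $z$ on $[0,\infty)$ with $|z(t)|\le e^{-\varepsilon t}$,
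\[
 \Bigl|U*z(t)-\kappa\int_0^\infty z(v)\,\dd v\Bigr|\le Ce^{-\gamma t},\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
Write $F=F_1+F_2$ as a sum of positive measures, where $F_1\ne0$ has a bounded, compactly supported density. Choose $\delta\in(0,\varepsilon)$ with $\int e^{\delta t}F_2(\dd t)<1$. Then $R=\sum_{n\ge0}F_2^{*n}$ integrates $e^{\delta t}$. Also $G=R*F_1$ is a probability measure, with a density $g$ such that $e^{\delta t}g(t)$ is bounded and integrable. Expanding $(F_1+F_2)^{*n}$ and sorting the terms by the number of factors $F_1$ gives $U=R*\sum_{n\ge0}G^{*n}$.

The function $\hat G(w)=\int_0^\infty e^{wt}g(t)\,\dd t$ is holomorphic for $\Re w<\delta$. It satisfies $\hat G(0)=1$, $\hat G'(0)>0$, and $|\hat G(w)|<1$ for all other $w$ with $\Re w\le0$. By the Riemann--Lebesgue lemma, it tends to $0$ as $|\Im w|\to\infty$, uniformly for $-1\le\Re w\le\delta$. So there is $\gamma\in(0,\delta)$ such that the simple root $0$ is the only root of $\hat G=1$ in the strip $-1\le\Re w\le\gamma$.

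By Plancherel's theorem, $\Phi=\hat G^2/(1-\hat G)$ is integrable along both edges of this strip. On the left edge it is the transform of $\sum_{n\ge2}G^{*n}$. By Fourier inversion and the residue theorem, this measure has the density
\[
 \omega(t)=\frac1{2\pi i}\int_{\Re w=-1}e^{-wt}\Phi(w)\,\dd w
 =\frac1{\hat G'(0)}+\frac1{2\pi i}\int_{\Re w=\gamma}e^{-wt}\Phi(w)\,\dd w
 =\frac1{\hat G'(0)}+O(e^{-\gamma t}).
\]
Put $\tilde z=R*z$, so that $|\tilde z(t)|\le Ce^{-\delta t}$ and $U*z=\tilde z+G*\tilde z+\omega*\tilde z$. The first two terms are $O(e^{-\delta t})$. The third is $\hat G'(0)^{-1}\int_0^\infty\tilde z+O(e^{-\gamma t})$. All bounds are uniform in $z$, and the claim follows with $\kappa=R([0,\infty))/\hat G'(0)$.
\end{proof}

\end{document}
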